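\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\G{\mathcal{G}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\def\loc{\mathrm{loc}}
\def\TV{\mathrm{TV}}
\def\qed{\rule{0.2cm}{0.2cm}}

\begin{document}

\title{BGK approximations to conservation laws with discontinuous flux: general interface laws and rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the BGK model on $N$ half-lines, coupled at the origin by an arbitrary order-preserving and non-expansive transmission law. The case $N=2$ is that of a flux with a jump in space. For all Lipschitz fluxes, we prove convergence as the relaxation parameter $\eps$ tends to $0$, and we show that the possible limits are exactly the solutions associated with complete $L^1$-dissipative germs. For $BV$ data the $L^1$ error is $O(\eps^{1/3})$ if the fluxes are piecewise monotone, and $O(\eps^{2/9})$ in general. We also show that the convergence theorem of Berthelin and Vovelle fails as stated, and we give two corrected versions, both with a rate.
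\end{abstract}

\noindent{\it Keywords}: scalar conservation laws -- discontinuous flux -- junction -- BGK model -- error estimate
\medskip

\noindent{\bf Mathematics Subject Classification}: 35L65 -- 35R05 -- 35B25

\section{Introduction}

Our starting point is the kinetic equation
\begin{equation}\label{bv}
\partial_t f^\eps+\partial_x(k(x)a(\xi)f^\eps)=\frac{\chi_{\rho^\eps}-f^\eps}{\eps},\qquad \rho^\eps=\int f^\eps d\xi,\qquad f^\eps|_{t=0}=\chi_{u_0},
\end{equation}
where $x\in\R$, $0\le u_0\le1$, $\chi_\alpha=\1_{]0,\alpha[}$, and $k$ equals $k_L$ for $x<0$ and $k_R$ for $x>0$. Berthelin and Vovelle \cite{BeV} proposed it as an approximation of
\begin{equation}\label{scl}
\partial_t u+\partial_x(k(x)A(u))=0,\qquad A(u)=\int_0^u a(\xi)d\xi,
\end{equation}
under the hypotheses
\begin{equation}\label{hyp}
k_Lk_R>0,\qquad a\mbox{ continuous},\qquad A\ge0\mbox{ on }[0,1],\qquad A(1)=0.
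\end{equation}
Their main result (Theorem~11; we refer throughout to the arXiv version) asserts that $f^\eps\to\chi_u$, where $u$ is the entropy solution of \cite{Towers,BaV}. Its proof uses the bound $f^\eps\le1$ of their Theorem~3. That bound is false: a particle which crosses the interface has its density multiplied by $k_L/k_R$ or $k_R/k_L$. We shall see that the conclusion can fail as well.

The limit therefore depends on what happens to the particles at $x=0$, and we treat this as part of the data. Let $N\ge1$, $M>0$ and $a_1,\dots,a_N\in L^\infty(0,M)$. For $t>0$, $x>0$ and $0<\xi<M$ we study
\begin{align}
\partial_t f_j+a_j(\xi)\partial_x f_j&=\frac{\chi_{\rho_j}-f_j}{\eps},\qquad \rho_j=\int_0^M f_j\,d\xi,\qquad 1\le j\le N,\label{bgk}\\
f(t,0)|_{\{a>0\}}&=\Gamma\big(f(t,0)|_{\{a<0\}}\big).\label{bc}
\end{align}
The transmission law $\Gamma$ may be nonlinear, and is only required to be order-preserving and non-expansive (Definition~\ref{def:gamma}). A flux equal to $A_L$ for $x<0$ and to $A_R$ for $x>0$ is obtained by folding the line: $N=2$, $a_1=-A_L'$, $a_2=A_R'$.
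\medskip

Admissibility conditions at an interface are classified by the germs of Andreianov, Karlsen and Risebro \cite{AKR}; see \cite{ACD,MFR,Monneau} for networks. The BGK model is due to Perthame and Tadmor \cite{PT}, and its boundary value problem was studied in \cite{NOV}. The result closest to ours is that of Holle \cite{Holle}. He proves convergence on a junction, by compactness and without a rate, for concave fluxes with no affine part and for couplings defined by maximal entropy dissipation. Other kinetic couplings are treated by formal layer analysis in \cite{BK}, and with error estimates for linear models in \cite{KZ}. Rates of convergence at an interface are known for some numerical schemes: for monotone fluxes \cite{BR}, for fluxes of Panov type \cite{GTV}, for a bell-shaped flux with a point constraint \cite{CS}, and for front tracking towards the vanishing viscosity solution \cite{GT}. As recalled in \cite{GT}, the obstacle to Kuznetsov's method \cite{Kuz} is that the solution need not be $BV$ near the interface. We know of no earlier convergence theorem for general kinetic transmission laws, and of no earlier rate for a nonlinear BGK model with an interface.
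\medskip

We solve \eqref{bgk}-\eqref{bc} and derive uniform estimates in Section~\ref{sec:bgk}, and describe the limit problem in Section~\ref{sec:limit}. The main result, Theorem~\ref{th:main}, is in Section~\ref{sec:cv}. It states that for every $\Gamma$, with no convexity or non-degeneracy assumption, $f^\eps$ converges to $\chi_u$, where $u$ is the solution associated with a germ $\G_\Gamma$. For $BV$ data,
\[
\sup_{t\le T}\|f^\eps(t)-\chi_{u(t)}\|_{L^1}\le C\eps^{\gamma},
\]
with $\gamma=1/3$ for piecewise monotone fluxes and $\gamma=2/9$ in general. Conversely, every germ is obtained from some $\Gamma$.

Section~\ref{sec:appl} returns to \eqref{scl}. With a simple change of the interface law, the conclusion of \cite{BeV} holds for all their fluxes and many more, with the rate above (Corollary~\ref{cor:kA}). For Eq.~\eqref{bv} itself, we give a counterexample (Proposition~\ref{prop:cex}). We then prove convergence whenever $a$ stays away from $0$ at infinity, the limit being the entropy solution if $A$ is bell-shaped (Theorem~\ref{th:bv}).
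\medskip

The central argument is Proposition~\ref{prop:comp}, which compares the solutions with parameters $\eps$ and $\theta\eps$. After a dilation of the second one, both solve the same problem. This controls the entropy flux near the junction without any knowledge of the boundary layers or of the limit.
\medskip

Two comments are in order:
\begin{itemize}
\item it is suggested in \cite{BeV} that a BGK approximation for general discontinuous fluxes would select the solutions of \cite{KRT}. By Theorem~\ref{th:vv}, their entropy inequality does hold for one natural law. By Theorem~\ref{th:main}, other laws select all the other germs.
\item we do not claim that the exponents $1/3$ and $2/9$ are optimal.
\end{itemize}

{\bf Notation} Let $\Xi=\{1,\dots,N\}\times]0,M[$ and $\int_\Xi h=\sum_j\int_0^Mh_j\,d\xi$. We fix $V\ge1$ with $|a|\le V$, and set
\[
\Xi_\pm=\{\pm a>0\},\qquad |h|_\pm=\int_{\Xi_\pm}|a||h|,\qquad A_j(v)=\int_0^va_j\,d\xi.
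\]
For $c\in[0,M]^N$ we write $\chi_c=(\chi_{c_j})_j$. The symbol $\|\cdot\|$ denotes the $L^1$ norm in all variables except time, summed over the branches. The entropy fluxes are
\[
q_j^+(v,w)=\1_{v>w}(A_j(v)-A_j(w)),\qquad q_j(v,w)=q_j^+(v,w)+q_j^+(w,v),
\]
so that $q_j(v,w)=\int a_j|\chi_v-\chi_w|d\xi$. The Godunov flux $G_j(v,w)$ is $\min_{[v,w]}A_j$ if $v\le w$, and $\max_{[w,v]}A_j$ if $v\ge w$.

\section{The BGK equation}\label{sec:bgk}

\subsection{Well-posedness}

\begin{definition}[Transmission law]\label{def:gamma}
Let $\kappa\ge1$. A transmission law is a map $\Gamma$ from $\{h\in L^\infty(\Xi_-);\,0\le h\le1\}$ to $\{h\in L^\infty(\Xi_+);\,0\le h\le\kappa\}$ such that
\begin{equation}\label{Tc}
|(\Gamma h-\Gamma h')^+|_+\le|(h-h')^+|_-\qquad\mbox{for all }h,h'.
\end{equation}
\end{definition}

Let $\mathcal X$ be the set of measurable functions on $\R_+\times\Xi$ with values in $[0,\kappa]$ which are at most $1$ outside $\Xi_+$. Solutions are understood along the characteristics. Since $\rho_j$ may exceed $M$ when $\kappa>1$, we set $u_j=\min(\rho_j,M)$. Thus $\chi_{\rho_j}=\chi_{u_j}$ on $]0,M[$.

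\begin{proposition}\label{prop:wp}
For $f_0\in\mathcal X$, Problem \eqref{bgk}-\eqref{bc} has a unique solution $f\in C([0,\infty[;L^1_\loc)$ with values in $\mathcal X$ and $f(0)=f_0$. Moreover:
\begin{enumerate}
\item any two solutions of \eqref{bgk} on a branch satisfy
\begin{equation}\label{kato}
\partial_t\int(f_j-g_j)^+d\xi+\partial_x\int a_j(f_j-g_j)^+d\xi\le0.
\end{equation}
If $f$ and $g$ both satisfy \eqref{bc}, then
\begin{gather}
\int_\Xi a(f-g)^+(t,0)\le0,\label{kato0}\\
\int_0^R\!\!\int_\Xi(f-g)^+(t)\,dx\le\int_0^{R+Vt}\!\!\int_\Xi(f_0-g_0)^+dx;\label{contr}
\end{gather}
\item if $f_0\le1$, then $(f-1)^+\le(\kappa-1)e^{-x/(V\eps)}$;
\item for $\theta>0$, the function $f(\theta t+\sigma,\theta x,\xi)$ solves \eqref{bgk}-\eqref{bc} with parameter $\eps/\theta$.
\end{enumerate}
\end{proposition}

{\bf Proof:} First replace $\chi_\rho$ by a given function $S$ with $0\le S\le1$. Integration along the characteristics gives $f$ outside $\Xi_+$, with values in $[0,1]$, and its trace on $\Xi_-$. Then \eqref{bc} gives $f$ on $\Xi_+$, and item 2 is read off the explicit formula. The function $af$ is continuous in $x\ge0$ with values in $L^1_\loc(dt\,d\xi)$. If $g$ corresponds to a source $S'$, then
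\begin{equation}\label{lin}
(\partial_t+a\partial_x)(f-g)^+\le\eps^{-1}\big((S-S')^+-(f-g)^+\big),
\end{equation}
and \eqref{kato0} is a restatement of \eqref{Tc}. For equal initial data, in the $L^1$ norm $\|\cdot\|_*$ with weight $e^{-x}$, it follows that
\[
\|(f-g)(t)\|_*\le\frac1\eps\int_0^te^{V(t-s)}\|(S-S')(s)\|_*ds.
\]
Now $\int(\chi_{\int f_j}-\chi_{\int g_j})^+d\xi\le\int(f_j-g_j)^+d\xi$. Hence Picard iteration gives existence and uniqueness, and \eqref{lin} gives \eqref{kato}. Integrating over a trapezoid yields \eqref{contr}. Item 3 holds because $\Gamma$ depends neither on $t$ nor on $\eps$. \qed
\medskip

Every constant equilibrium $\chi_z$ solves \eqref{bgk} on a branch, so \eqref{kato} applies with $g_j=\chi_z$. In general it does not satisfy \eqref{bc}.

\subsection{Uniform estimates}

We shall distinguish the following case:
\begin{itemize}
\item[(H)] for each $j$, $]0,M[$ is a union of at most $n$ intervals, on each of which $a_j\ge0$ a.e. or $a_j\le0$ a.e.
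\end{itemize}
Set $\gamma=1/3$ if (H) holds, and $\gamma=2/9$ otherwise. From now on $C$ denotes constants that depend only on $N,M,V,\kappa,T$, on $\TV(u_0)$ and, under (H), on $n$.

\begin{proposition}\label{prop:est}
Let $u_0\in BV(\R_+;[0,M]^N)$ be constant for large $x$, let $f_0=\chi_{u_0}$ and $\eps\le1$. For $s,t\in[0,T]$ and $r,h\in]0,1]$,
\begin{gather}
\|f(t)-f(s)\|\le C|t-s|,\label{time}\\
\int_r^\infty\!\!\int_\Xi|f(t,x+h)-f(t,x)|dx\le\frac{Ch}{r},\qquad \|u(t,\cdot+h)-u(t)\|\le C\sqrt h,\label{space}\\
\int_0^T\|f(t)-\chi_{u(t)}\|dt\le C\eps^{3\gamma}.\label{eq}
\end{gather}
\end{proposition}

The first bound in \eqref{space} is a kinetic counterpart of the local $BV$ estimate of \cite{BGKT} for difference schemes.
\medskip

{\bf Proof:} By \eqref{kato}, $f=f_0$ for large $x$, uniformly in $t\le T$.
\medskip

{\bf Step 1. Time regularity.} Let $e(t)=\|f(t)-f_0\|$. We have $\|\chi_u-f\|\le2e$. Use Duhamel's formula for $x>Vt$ and the bound $f\le\kappa$ for $x<Vt$. This gives
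\[
e(t)\le Kt+\frac2\eps\int_0^te(s)ds,\qquad K=V(\TV(u_0)+\kappa NM),
\]
so $e(t)\le Kte^{2t/\eps}$. By \eqref{contr}, $\|f(t+h)-f(t)\|\le e(h)$. Therefore $e(h)\le\ell\, e(h/\ell)$ for all integers $\ell\ge1$, and $e(h)\le Kh$. This proves \eqref{time}. In particular $\partial_tf$ is a measure of mass at most $C$.

In the remaining steps we work on one branch and drop the index $j$. The symbol $\iint$ stands for integration over $]0,T[\times\R_+$.
\medskip

{\bf Step 2. Partial fluxes.} For $z\in[0,M]$ set
\[
F_z=\int_0^zaf\,d\xi,\qquad m_z=\frac1\eps\int_0^z(\chi_u-f)d\xi,\qquad E=\int_0^M(f-1)^+d\xi.
\]
Then $\partial_t\int_0^zf\,d\xi+\partial_xF_z=m_z$. By \eqref{time} and the boundedness of $F_z$, we have $\iint m_z\le C$. If $z\le u$, then $\eps m_z\ge-E$. If $z>u$, then $u=\rho$ and $\eps m_z=\int_z^Mf\,d\xi\ge0$. By Proposition~\ref{prop:wp}, $\iint E\le C\eps$. Consequently
\begin{equation}\label{flux}
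\iint|m_z|\le C,\qquad \iint|F_z(t,x+h)-F_z(t,x)|\le Ch.
\end{equation}

{\bf Step 3. Space regularity.} Let $h\le\eps$, $g=f(t,x+h)-f(t,x)$, and
\[
w=\int|g|d\xi,\qquad J=\int a|g|d\xi,\qquad \Theta=w-\Big|\int g\,d\xi\Big|\ge0.
\]
By \eqref{lin}, $\partial_tw+\partial_xJ\le-\Theta/\eps$. Let $\sigma=\pm1$ be the sign of $\int g\,d\xi$. The function $|g|-\sigma g$ is non-negative and has integral $\Theta$. For any interval $I\subset\,]0,M[$,
\begin{equation}\label{cancel}
\Big|\int_Ia|g|d\xi\Big|\le\Big|\int_Iag\,d\xi\Big|+V\int_I(|g|-\sigma g)d\xi.
\end{equation}
With the weight $\phi(x)=\min(x,2V)$ we get, for $\tau\le T$,
\[
\int\phi\,w(\tau)dx+\frac1\eps\int_0^\tau\!\!\int\phi\,\Theta\le Ch+\int_0^\tau\!\!\int_0^{2V}|J|.
\]
By the equation, $|a\partial_xf|\le|\partial_tf|+\kappa/\eps$ as measures. So $a\partial_xf$ has mass at most $C$ in the strip $x<(2V+1)\eps$, and the region $x<2V\eps$ contributes at most $Ch$ to the last integral. For $x>2V\eps$, \eqref{cancel} gives
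\[
|J|\le|F_M(t,x+h)-F_M(t,x)|+\frac{\phi\,\Theta}{2\eps}.
\]
Using \eqref{flux} and absorbing the last term, we find
\begin{equation}\label{weighted}
\sup_{\tau\le T}\int\phi\,w(\tau)dx+\int_0^T\!\!\int_{2V\eps}^\infty\Theta\le Ch.
\end{equation}
This gives the first bound in \eqref{space} for $h\le\eps$, and then for all $h$ by the triangle inequality. The second one follows with $r=\sqrt h$.
\medskip

{\bf Step 4. Distance to equilibrium.} We have $|f-\chi_u|\le\eps(|\partial_tf|+|a\partial_xf|)$ as measures. Assume (H), and sum \eqref{cancel} over a partition into intervals where $a$ has one sign. By \eqref{flux} and \eqref{weighted},
\[
\int_0^T\!\!\int_{2V\eps}^\infty\!\int|a||g|\le Ch.
\]
Letting $h\to0$, we see that $a\partial_xf$ has mass at most $C$ in $\{x>2V\eps\}$. The strip $x\le2V\eps$ contributes $O(\eps)$ to \eqref{eq}, which is thus proved under (H).

In general, by \eqref{space}, the region $x>r$ contributes at most $C\eps/r$. Let $\mu=\int_u^Mf\,d\xi$. Since $\int(f-\chi_u)d\xi\ge0$, we have $\int|f-\chi_u|d\xi\le2(\mu+E)$. For $z>u$ we have $\eps m_z\ge(\mu-\kappa(z-u))^+$, and $M-u\ge\mu/\kappa$. Hence $\mu^2\le2\kappa\eps\int_0^M|m_z|dz$, and $\iint\mu^2\le C\eps$ by \eqref{flux}. The region $x<r$ therefore contributes at most $C(\sqrt{r\eps}+\eps)$. We conclude by taking $r=\eps^{1/3}$. \qed

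\section{The limit problem}\label{sec:limit}

The limit will be an entropy solution, in the sense of Kruzhkov \cite{Kru}, of
\begin{equation}\label{lim}
\partial_tu_j+\partial_xA_j(u_j)=0,\qquad t>0,\ x>0,\qquad 1\le j\le N,
\end{equation}
with values in $[0,M]^N$. We use the trace theorem of Panov \cite[Theorem~1.4]{Panov}, in the form given in \cite[Theorem~2.1 and Remarks~2.2--2.3]{AKR}. It requires only the continuity of the flux. To each entropy solution $u$ one can associate a measurable function $\bar u(t)\in[0,M]^N$, with $\bar u=u$ if $u$ is constant, so that for any two entropy solutions
\[
\lim_{h\to0}\frac1h\int_0^h\!\!\int_0^T|q_j(u_j,v_j)-q_j(\bar u_j,\bar v_j)|\,dt\,dx=0.
\]
The same then holds for $A_j(u_j)=q_j(u_j,0)$, and for $q_j^+$.

\begin{definition}[Germ]\label{def:germ}
A germ is a set $\G\subset[0,M]^N$ such that
\begin{itemize}
\item[{\rm(G1)}] $\sum_jq_j^+(c_j,c_j')\le0$ for all $c,c'\in\G$;
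\item[{\rm(G2)}] for every $w\in[0,M]^N$ there is $c\in\G$ with $A_j(c_j)=G_j(c_j,w_j)$ for all $j$;
\item[{\rm(G3)}] if $w\in[0,M]^N$ and $\sum_jq_j(w_j,c_j)\le0$ for all $c\in\G$, then $w\in\G$.
\end{itemize}
\end{definition}

These conditions express dissipativity, solvability of the Riemann problem, and maximality. For $N=2$, when the Rankine--Hugoniot relation $\sum_jA_j(c_j)=0$ holds on $\G$, they describe the complete maximal $L^1$-dissipative germs of \cite{AKR}.

\begin{definition}[Solution]
A $\G$-solution is a function $u\in C([0,\infty[;L^1_\loc)$, with values in $[0,M]^N$, which is an entropy solution of \eqref{lim} and satisfies $\bar u(t)\in\G$ for a.e. $t$.
\end{definition}

By (G1) and (G3), the last condition does not depend on the choice of $\bar u$. There is at most one $\G$-solution with a given initial datum. Indeed, two of them satisfy Kruzhkov's inequality $\partial_t|u_j-v_j|+\partial_xq_j(u_j,v_j)\le0$ on each branch, and the total flux $\sum_jq_j(\bar u_j,\bar v_j)$ at $x=0$ is non-positive by (G1). Integration over a trapezoid gives the local $L^1$ contraction property.

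\section{Convergence of the BGK approximation}\label{sec:cv}

Given $\Gamma$, let $\G_\Gamma$ be the set of $c\in[0,M]^N$ for which the solution of \eqref{bgk}-\eqref{bc} with $\eps=1$ and $f_0=\chi_c$ satisfies $\|f(t)-\chi_c\|=o(t)$ as $t\to\infty$.

\begin{theorem}\label{th:main}
Let $a\in L^\infty(\Xi)$ and let $\Gamma$ be any transmission law. Let $u_0\colon\R_+\to[0,M]^N$ be measurable, and let $f^\eps$ solve \eqref{bgk}-\eqref{bc} with datum $\chi_{u_0}$.
\begin{enumerate}
\item The set $\G_\Gamma$ is a germ, and there is a unique $\G_\Gamma$-solution $u$ with datum $u_0$.
\item As $\eps\to0$, $f^\eps-\chi_u\to0$ in $L^p_\loc([0,\infty[\times\Xi)$, $1\le p<\infty$, uniformly for $t\in[0,T]$. If $u_0\in L^1$, this holds in $L^p$.
\item If $u_0\in BV$ and $\eps\le1$, then
\begin{equation}\label{rate}
\sup_{t\le T}\|f^\eps(t)-\chi_{u(t)}\|\le C\eps^\gamma,
\end{equation}
where $\gamma=1/3$ under {\rm(H)} and $\gamma=2/9$ in general. The constant depends on $\Gamma$ only through $\kappa$.
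\item Conversely, every germ equals $\G_\Gamma$ for some transmission law $\Gamma$ with $\kappa=1$.
\end{enumerate}
\end{theorem}

\subsection{Comparison of two relaxation parameters}

\begin{proposition}\label{prop:comp}
Under the assumptions of Proposition~\ref{prop:est}, for $\theta\in[1/2,1]$,
\[
\sup_{t\le T}\|u^\eps(t)-u^{\theta\eps}(t)\|\le C\eps^\gamma.
\]
\end{proposition}

{\bf Proof:} Write $f,u$ for $f^\eps,u^\eps$ and $g,v$ for $f^{\theta\eps},u^{\theta\eps}$. Set $\delta=\eps^\gamma$, $\eta=\delta^2$, and
\[
d(x)=\int_0^{T+2}\!\!\int_\Xi|f-\chi_u|(t,x)\,dt,\qquad d'(y)=\int_0^{T+2}\!\!\int_\Xi|g-\chi_v|(s,y)\,ds.
\]
By \eqref{eq},
\begin{equation}\label{dd}
\int_0^\infty(d+d')\le C\delta^3.
\end{equation}
By \eqref{time} it suffices to consider a time $\tau\in[\delta,T]$. Let $\omega\in C_c^\infty(]0,1[)$ be non-negative with integral $1$, and $\omega_\delta=\delta^{-1}\omega(\cdot/\delta)$. Let $\beta$ be the continuous function equal to $1$ on $[\delta,\tau]$, to $0$ outside $[0,\tau+\delta]$, and affine on the two remaining intervals. Put
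\[
\Psi(t,s)=\beta(t)\omega_\delta(s-t),\qquad H(x,y)=\iint\Psi(t,s)\sum_jq_j(u_j(t,x),v_j(s,y))\,dt\,ds.
\]
The function $\Psi$ is supported in $\{0\le t\le s\le T+2\}$. In either variable, its integral is at most $1$ and that of $|\nabla\Psi|$ is at most $C/\delta$.
\medskip

{\bf Step 1. Dilation.} For $\sigma\in\R$, the function $\tilde g(t,x)=g(\theta t+\sigma,\theta x)$ solves the same problem \eqref{bgk}-\eqref{bc} as $f$ for $t>\max(0,-\sigma/\theta)$. The Lipschitz function $\psi(t)=\Psi(t,\theta t+\sigma)$ vanishes for all other $t$. Apply \eqref{kato} to $(f,\tilde g)$ and to $(\tilde g,f)$, multiply by $\psi$, and integrate over $]0,x[$. By \eqref{kato0},
\[
\int\psi(t)\int_\Xi a|f-\tilde g|(t,x)\,dt\le\kappa NM\,x\int|\psi'|dt.
\]
Integrating in $\sigma$ gives
\[
\iint\Psi(t,s)\int_\Xi a\,|f(t,x)-g(s,\theta x)|\,dt\,ds\le\frac{Cx}{\delta}.
\]
We now replace $f$ and $g$ by their equilibria. For a.e. $x$,
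\begin{equation}\label{H1}
H(x,\theta x)\le C\Big(\frac x\delta+d(x)+d'(\theta x)\Big).
\end{equation}

{\bf Step 2. Moving the second point.} Fix $(t,x)$ and $y>x$. On each branch, apply \eqref{kato}, in both orders, to $g_j$ and the constant equilibrium $\chi_{u_j(t,x)}$. Multiply by $\Psi(t,\cdot)$ and integrate in space over $]\theta x,y[$. Then integrate in $t$ and replace $g$ by $\chi_v$. For a.e. $x<y$ we get
\begin{equation}\label{H2}
H(x,y)\le H(x,\theta x)+C\Big(\frac y\delta+d'(y)+d'(\theta x)\Big).
\end{equation}
Let $\zeta(x)=\min(x/\eta,1)$. The probability density $\zeta'(x)\omega_\eta(y-x)$ is supported in $\{0\le x\le y\le2\eta\}$, and both its marginals are bounded by $1/\eta$. Since $\theta\ge1/2$, \eqref{dd}, \eqref{H1} and \eqref{H2} give
\begin{equation}\label{H3}
\iint\zeta'(x)\omega_\eta(y-x)H(x,y)\,dx\,dy\le C\Big(\frac\eta\delta+\frac{\delta^3}\eta\Big)\le C\delta.
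\end{equation}

{\bf Step 3. Doubling of variables.} We follow \cite{Kru,Kuz} with the test function
\[
\varphi=\Psi(t,s)\,\zeta(x)\,\omega_\eta(y-x),
\]
which vanishes when one of the four variables is zero. For fixed $(s,y)$, test against $\varphi$ the inequality \eqref{kato} for $|f-\chi_{v(s,y)}|$. For fixed $(t,x)$, do the same for $|g-\chi_{u(t,x)}|$. All integrands vanish for large $x,y$. Integrate in the remaining variables and add. Replacing $f,g$ by $\chi_u,\chi_v$ costs at most $C\delta^3(\delta^{-1}+\eta^{-1})\le C\delta$, by \eqref{dd}. Since
\[
(\partial_t+\partial_s)\varphi=\beta'\omega_\delta\,\zeta\,\omega_\eta,\qquad(\partial_x+\partial_y)\varphi=\Psi\,\zeta'\omega_\eta,
\]
we obtain from \eqref{H3} that $-\int\beta'(t)L(t)dt\le C\delta$, where
\[
L(t)=\sum_j\iiint|u_j(t,x)-v_j(s,y)|\,\omega_\delta(s-t)\zeta(x)\omega_\eta(y-x)\,dx\,ds\,dy.
\]
By \eqref{time} and \eqref{space}, $L(t)$ differs from $\|u(t)-v(t)\|$ by at most $C(\delta+\sqrt\eta)\le C\delta$. The function $t\mapsto\|u(t)-v(t)\|$ is $C$-Lipschitz and vanishes at $t=0$. Hence $\|u(\tau)-v(\tau)\|\le C\delta$. \qed

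\subsection{Proof of Theorem~\ref{th:main}}

{\bf Step 1. Existence of the limit.} Let $u_0$ be as in Proposition~\ref{prop:est}. Any $\eps'<\eps$ can be written $\theta2^{-\ell}\eps$ with $\theta\in[1/2,1]$. Proposition~\ref{prop:comp} and a geometric sum give $\|u^\eps(t)-u^{\eps'}(t)\|\le C\eps^\gamma$. So $u^\eps$ converges to some $u$ at this rate. The function $t\mapsto\|f^\eps(t)-\chi_{u^\eps(t)}\|$ is $C$-Lipschitz. Averaging it over $[t,t+\eps^\gamma]$ and using \eqref{eq} shows that it is at most $C\eps^\gamma$. This proves \eqref{rate} for such data.

For general $u_0\in BV$, apply this to $u_0(\min(x,R))$, use \eqref{contr}, and let $R\to\infty$. The convergence in item 2 follows from \eqref{contr}, density and the bound $f^\eps\le\kappa$.

Write $u(t)=S_tu_0$. Passing to the limit in Proposition~\ref{prop:wp}, we see that $u$ is an entropy solution of \eqref{lim}, that $S_t$ is a semigroup of continuous maps in $L^1_\loc$, and that
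\[
S_t[u_0(\lambda\,\cdot)]=(S_{\lambda t}u_0)(\lambda\,\cdot),\qquad\lambda>0.
\]
By \eqref{kato0}, the sum of the inequalities \eqref{kato} can be tested against functions which do not vanish at $x=0$. Let $\eps\to0$, and then concentrate the test function at $x=0$. Any two trajectories of $S_t$ thus satisfy
\begin{equation}\label{tr}
\sum_jq_j^+(\bar u_j(t),\bar v_j(t))\le0\qquad\mbox{for a.e. }t.
\end{equation}

{\bf Step 2. The germ.} We argue through Riemann problems, as in \cite[\S1.2]{AKR}. For a constant datum $c$ we have $\|f^\eps(t)-\chi_c\|=\eps\|f^1(t/\eps)-\chi_c\|$. So $\G_\Gamma$ is the set of constants fixed by $S_t$, and (G1) follows from \eqref{tr}.

Let $w\in[0,M]^N$. Then $S_tw(x)=U(x/t)$, where $U=w$ on $]V,\infty[$, and $U\in BV_\loc(]0,\infty[)$ by \eqref{space}. Let $y>0$ be a point of continuity of $U_j$, and replace $U_j$ by $U_j(y)$ on $]-\infty,y[$. This produces the entropy solution of a Riemann problem on the whole line, which is monotone. Hence each $U_j$ is monotone, and $c=U(0+)$ exists. The same gluing at $y=0$ produces the solution of the Riemann problem $(c_j,w_j)$, whose flux at $x=0$ is $G_j(c_j,w_j)$. Thus $A_j(c_j)=G_j(c_j,w_j)$. Letting $\lambda\to0$ in
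\[
S_t[U(\lambda\,\cdot)](x)=U\Big(\frac{\lambda x}{1+\lambda t}\Big)
\]
gives $S_tc=c$. This proves (G2). By monotonicity, conservation of mass, and the relation $A_j(c_j)=G_j(c_j,w_j)$,
\[
\|U-w\|=\sum_j|A_j(c_j)-A_j(w_j)|=\sum_jq_j(w_j,c_j).
\]
If the last sum is non-positive, then $U=w$ and $w\in\G_\Gamma$. This is (G3).

Finally, apply \eqref{tr}, in both orders, to $u$ and to the elements of a countable dense subset of $\G_\Gamma$. By (G3), $\bar u(t)\in\G_\Gamma$ for a.e. $t$. Items 1 to 3 are proved.
\medskip

{\bf Step 3. The converse.} Let $\G$ be a germ. We build $\Gamma$ from its Riemann solver, which is also the ingredient of the finite volume scheme of \cite{AKR}. Set $A_j^\pm(z)=\int_0^za_j^\pm d\xi$. The function $G_j$ is non-decreasing in its first argument, and its definition gives
\begin{equation}\label{god}
G_j(z,w)-G_j(z,w')\le(A_j^-(w')-A_j^-(w))^+.
\end{equation}
Given $h$ on $\Xi_-$ with $0\le h\le1$, let $o_j=\int a_j^-h_j\,d\xi$. Choose $w_j$ with $A_j^-(w_j)=o_j$, choose $c\in\G$ by (G2), and put $i_j=o_j+A_j(c_j)$. We have
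\[
-o_j\le G_j(0,w_j)\le A_j(c_j)\le G_j(M,w_j)\le A_j^+(M)-o_j.
\]
So $i_j=A_j^+(p_j)$ for some $p\in[0,M]^N$. Define $\Gamma h=\chi_p$ on $\Xi_+$.

Let $h'$ be another function, with any admissible choices $w',c'$. We claim that
\begin{equation}\label{io}
(i_j-i_j')^+\le(o_j-o_j')^++q_j^+(c_j,c_j').
\end{equation}
Set $\Delta=G_j(c_j,w_j)-G_j(c_j',w_j')$, so that $i_j-i_j'=o_j-o_j'+\Delta$. If $c_j\le c_j'$, then $\Delta\le(o_j'-o_j)^+$ by \eqref{god}, and \eqref{io} follows. If $c_j>c_j'$, then $q_j^+(c_j,c_j')=\Delta\ge-(o_j-o_j')^+$. The right-hand side of \eqref{io} is then non-negative and at least $i_j-i_j'$, as required.

Summing \eqref{io} and using (G1) gives \eqref{Tc}. With $h=h'$ this also shows that $\Gamma$ does not depend on the choices made. For $c\in\G$ and $h=\chi_c$ we may choose $w=c$, and we find $\Gamma\chi_c=\chi_c$. So $\G\subset\G_\Gamma$. Property (G1) for $\G_\Gamma$ and property (G3) for $\G$ give equality. \qed

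\section{Application to a flux with one discontinuity}\label{sec:appl}

For Eq.~\eqref{scl} we take $N=2$, $A_1=-k_LA$ and $A_2=k_RA$, and we write $q,q^+$ for the entropy fluxes of $A$. An {\it entropy solution} of \eqref{scl} is a weak solution $u\in C([0,\infty[;L^1_\loc)$, with values in $[0,1]$, such that
\begin{equation}\label{tow}
\partial_t|u-z|+\partial_x(k\,q(u,z))\le|k_L-k_R|\,|A(z)|\,\delta_{x=0}\qquad\mbox{for all }z\in[0,1].
\end{equation}
Under \eqref{hyp} it is unique for a given datum, and it is the solution considered in \cite{BeV}; see \cite{Towers,BaV}. For a function which is a Kruzhkov solution on each side, with traces $(c_L,c_R)$, the inequality \eqref{tow} amounts to
\begin{equation}\label{towtr}
k_Rq(c_R,z)-k_Lq(c_L,z)\le|k_L-k_R|\,|A(z)|.
\end{equation}

\subsection{Relaxation at the interface}

Let $N$ be arbitrary and assume $\sum_jA_j(M)=0$, that is, $|\chi_M|_+=|\chi_M|_-$. We let the junction re-emit the mass it receives as an equilibrium common to all branches:
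\begin{equation}\label{max}
\Gamma_0h=\chi_p,\qquad\mbox{where }p\in[0,M]\mbox{ satisfies }|\chi_p|_+=|h|_-.
\end{equation}
This type of coupling comes from \cite{HHW,Holle}. It is a transmission law with $\kappa=1$, because $|(\Gamma_0h-\Gamma_0h')^+|_+=(|h|_--|h'|_-)^+$. The vanishing viscosity germ \cite{AKR,ACD} is
\[
\G_{VV}=\Big\{c;\ \sum_jA_j(c_j)=0\mbox{ and, for some }p\in[0,M],\ A_j(c_j)=G_j(p,c_j)\ \forall j\Big\}.
\]

\begin{theorem}\label{th:vv}
For all Lipschitz fluxes with $\sum_jA_j(M)=0$, we have $\G_{\Gamma_0}=\G_{VV}$. Every $c$ in this germ satisfies the interface inequality of \cite{KRT}:
\begin{equation}\label{krt}
\sum_jq_j(c_j,z)\le\Big|\sum_jA_j(z)\Big|,\qquad z\in[0,M].
\end{equation}
\end{theorem}

{\bf Proof:} Fix $w\in[0,M]^N$ and any $p$ such that $\sum_jG_j(p,w_j)=0$. There is one, since this sum is continuous in $p$, non-positive at $p=0$ and non-negative at $p=M$. Let $g_j$ solve \eqref{bgk} on branch $j$, with $\eps=1$, initial datum $\chi_{w_j}$ and incoming datum $\chi_p$. This is the case $N=1$ with a constant transmission law. Put $F_j(t)=\int a_jg_j(t,0,\xi)d\xi$.
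\medskip

{\bf Step 1. $F_j(t)\to G_j(p,w_j)$.} Drop $j$ and assume $w\le p$; the other case follows by reversing the inequalities. By \eqref{kato}, solutions with ordered initial and incoming data are ordered. So $\chi_w\le g\le\chi_p$, $g$ is non-decreasing in $t$, and $F$ decreases to a limit $F_\infty$. The mass balance reads
\begin{equation}\label{mass}
\|g(t)-\chi_w\|=\int_0^t(F(s)-A(w))ds,
\end{equation}
whence $F_\infty\ge A(w)$. Replacing $w$ by $z\in[w,p]$ increases $g$ and leaves its incoming values unchanged, so it decreases $F$. Therefore $F_\infty\ge A(z)$ for all such $z$.

For the opposite bound, test the mass balance of $g(t/\eps,x/\eps)$ against $(1-x/r)^+$ on $0<t<1$. By \eqref{eq},
\[
\int_0^1F(t/\eps)dt\le Mr+\max_{[w,p]}A+\frac{C\eps^{3\gamma}}r.
\]
Letting $\eps\to0$ and then $r\to0$, we get $F_\infty=\max_{[w,p]}A=G(p,w)$.
\medskip

{\bf Step 2. Identification.} Let $f$ solve \eqref{bgk}-\eqref{bc} with $\Gamma_0$, $\eps=1$ and datum $\chi_w$. The function $g$ satisfies the same boundary condition up to the error
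\[
\big|\Gamma_0(g(t,0)|_{\Xi_-})-\chi_p\big|_+=\Big|\sum_jF_j(t)\Big|,
\]
which tends to $0$. By \eqref{kato} and \eqref{Tc}, $\|f(t)-g(t)\|=o(t)$. With \eqref{mass} this gives
\[
\lim_{t\to\infty}t^{-1}\|f(t)-\chi_w\|=\sum_j|G_j(p,w_j)-A_j(w_j)|.
\]
Hence $w\in\G_{\Gamma_0}$ if and only if $w\in\G_{VV}$.

Let $c\in\G_{VV}$, with associated value $p$. If $z\ge p$, then $q_j^+(c_j,z)\le0$ for all $j$. Summing the identities $q_j(c_j,z)=2q_j^+(c_j,z)-A_j(c_j)+A_j(z)$ gives \eqref{krt}. If $z\le p$, use $q_j^+(z,c_j)\le0$ in the same way. \qed
\medskip

For $N=2$, \eqref{krt} is \eqref{towtr}, and the relation $\sum_jA_j(c_j)=0$ is the Rankine--Hugoniot condition. Theorems~\ref{th:main} and~\ref{th:vv} thus have the following consequence.

\begin{corollary}\label{cor:kA}
Let $k_L,k_R\in\R$ be arbitrary, and let $a\in L^\infty(0,1)$ have integral zero. Let $f^\eps$ solve \eqref{bv} for $x\ne0$ and $0<\xi<1$, with the law \eqref{max} at $x=0$. Then $0\le f^\eps\le1$, and $f^\eps\to\chi_u$ as in Theorem~\ref{th:main}, with the rate \eqref{rate} for $BV$ data. The limit $u$ is the vanishing viscosity solution of \eqref{scl}, and it satisfies \eqref{tow}. Under \eqref{hyp}, it is the unique entropy solution.
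\end{corollary}

\subsection{The model of Berthelin and Vovelle}

We now take $k_L,k_R>0$; the negative case follows from $x\mapsto-x$. Let $a$ be continuous on $[0,\infty[$, and let $u_0\in L^1(\R)$ with $0\le u_0\le1$. The variable $\xi$ ranges over $]0,\infty[$. The solution of \eqref{bv} is defined in \cite{BeV} by
\begin{equation}\label{duh}
f(t,x,\xi)=e^{-t/\eps}J_t\,\chi_{u_0(X_t)}(\xi)+\frac1\eps\int_0^te^{-s/\eps}J_s\,\chi_{\rho(t-s,X_s)}(\xi)\,ds.
\end{equation}
Here $X_s$ is the point reached from $x$ by following $\dot X=k(X)a(\xi)$ backward for a time $s$, and $J_s=k(X_s)/k(x)$.

Let $\Lambda\rho$ be the integral in $\xi$ of the right-hand side of \eqref{duh}. The transport preserves the $L^1$ norm, so $\Lambda$ is a strict contraction on the non-negative functions of $C([0,T];L^1)$. This part of \cite[Theorem~3]{BeV} is correct. Its fixed point $\rho^\eps$ belongs to every non-empty closed set invariant under $\Lambda$.

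\begin{proposition}[Counterexample]\label{prop:cex}
Let $k_L>k_R>0$. Assume that $a$ is bounded and that, for some $u^*\in]0,1[$,
\[
a\ge0\mbox{ on }[0,u^*]\cup[1,\infty[,\qquad a\le0\mbox{ on }[u^*,1],\qquad A(1)=0<A(u^*).
\]
Let $u_0=\1_{[-R,R]}$, and let $u$ be the entropy solution. For all $\eps>0$ and $t<R/(k_L\sup|a|)$,
\[
\int_{-\infty}^0(u-\rho^\eps)(t,x)\,dx\ge(k_L-k_R)A(u^*)\,t.
\]
\end{proposition}

The hypotheses \eqref{hyp} hold here, so this contradicts \cite[Theorem~11]{BeV}. An example is $A(u)=u(1-u)^2$ on $[0,1]$, with $a=0$ on $[1,\infty[$.
\medskip

{\bf Proof:} The triangle $\mathcal T=\{|x|+k_L\sup|a|\,t<R\}$ is stable under backward characteristics. For $\xi<u^*$ we have $a\ge0$, hence $J_s\ge1$. If $\rho\ge u^*$ in $\mathcal T$, the right-hand side of \eqref{duh} is therefore at least $1$ for $\xi<u^*$, and $\Lambda\rho\ge u^*$ in $\mathcal T$. So $\rho^\eps\ge u^*$ in $\mathcal T$.

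Particles arriving at $x=0$ have not crossed the interface, so $J_s=1$ for them. Thus $f^\eps(t,0-,\xi)=1$ where $\xi<u^*$ and $a>0$, and $f^\eps(t,0+,\xi)\le1$ where $a<0$. The flux through $x=0$ is
\[
k_L\int_{a>0}af^\eps(t,0-)d\xi+k_R\int_{a<0}af^\eps(t,0+)d\xi\ge(k_L-k_R)A(u^*).
\]
On the other hand $(1,1)\in\G_{VV}$. By Corollary~\ref{cor:kA} and local contraction, $u=1$ in $\mathcal T$, so the flux of $u$ through $x=0$ vanishes. The mass balance on $\{x<0\}$ gives the result. \qed

\begin{theorem}\label{th:bv}
Assume $\liminf_{\xi\to+\infty}|a(\xi)|>0$.
\begin{enumerate}
\item There is $M\ge1$, independent of $\eps$ and $u_0$, such that $\rho^\eps\le M$. The solution of \eqref{bv} converges as in Theorem~\ref{th:main}, with the rate \eqref{rate} for $BV$ data, to $\chi_u$, where $u$ is a weak solution of \eqref{scl}.
\item Assume also that $A(1)=0$ and that, for some $u^*\in[0,1]$, $a\ge0$ on $[0,u^*]$ and $a\le0$ on $[u^*,\infty[$. Then $u$ is the entropy solution, and $\gamma=1/3$.
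\end{enumerate}
\end{theorem}

Item 2 covers the traffic flux $A(u)=u(1-u)$, with $a(\xi)=1-2\xi$.
\medskip

{\bf Proof: Step 1. Uniform bound.} By scaling we take $\eps=1$. Changing $x$ into $-x$ and $a$ into $-a$ if necessary, we may assume that $k\,a(\xi)\le-\lambda<0$ on both sides for $\xi\ge\xi_0$, where $\xi_0\ge1$. Set
\begin{gather*}
\kappa=\max\Big(\frac{k_L}{k_R},\frac{k_R}{k_L}\Big),\qquad B=(\kappa-1)\xi_0,\qquad V_0=\max k\max_{[0,\xi_0]}|a|,\\
W_0=B\Big(1+\frac{V_0}\lambda\Big),\qquad V_1=\max k\max_{[0,\xi_0+W_0]}|a|,
\end{gather*}
so that $\lambda\le V_0\le V_1$. Define
\[
b(x)=\begin{cases}Be^{-x/V_0},&x>0,\\ (B+(\kappa-1)W_0)e^{x/V_1},&x<0,\end{cases}\qquad Z(x)=\frac1\lambda\int_x^\infty b,\qquad W=b+Z.
\]
The function $W$ is bounded and non-increasing, and $W(0+)=W_0$. Since $W=Z-\lambda Z'$, we have $\int_0^\infty e^{-s}W(x+\lambda s)ds=Z(x)$.

Suppose that $0\le\rho\le\xi_0+W$, and let $f$ be the right-hand side of \eqref{duh}. We have $J_s\le\kappa$, and $J_s=1$ unless the characteristic has crossed $x=0$. For $\xi<\xi_0$ this requires $s\ge|x|/V_0$. Hence
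\[
\int_0^{\xi_0}f\,d\xi\le\xi_0+Be^{-|x|/V_0}.
\]
For $\xi>\xi_0$ the initial term vanishes and $X_s\ge x+\lambda s$. A characteristic that has crossed contributes only if $x<0$ and $\xi<\xi_0+W_0$, and then $s\ge|x|/V_1$. Hence
\[
\int_{\xi_0}^\infty f\,d\xi\le\int_0^\infty e^{-s}W(x+\lambda s)ds+\1_{x<0}(\kappa-1)W_0e^{-|x|/V_1}.
\]
Adding the two bounds gives $\Lambda\rho\le\xi_0+b+Z=\xi_0+W$. So $\rho^\eps\le M:=\xi_0+\sup W$.

It follows that $f^\eps=0$ for $\xi>M$. After folding, $f^\eps$ solves \eqref{bgk}-\eqref{bc} with
\[
(\Gamma h)_2=\frac{k_L}{k_R}h_1\ \mbox{ where }a(\xi)>0,\qquad(\Gamma h)_1=\frac{k_R}{k_L}h_2\ \mbox{ where }a(\xi)<0.
\]
This map satisfies \eqref{Tc} with equality, so Theorem~\ref{th:main} applies. Passing to the limit in $\partial_t\rho^\eps+\partial_x\int kaf^\eps d\xi=0$ shows that $u$ is a weak solution. In particular its traces satisfy $k_LA(c_L)=k_RA(c_R)=:F$ for a.e. $t$.
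\medskip

{\bf Step 2. The bell-shaped case.} Now $\Gamma\chi_{u^*}=(k_L/k_R)\chi_{u^*}$ on $\Xi_+$. If $k_L\ge k_R$, then \eqref{Tc} gives $\int_\Xi a(\chi_{u^*}-f^\eps)^+(t,0)\le0$. As for \eqref{tr}, we deduce $k_Rq^+(u^*,c_R)\le k_Lq^+(u^*,c_L)$. If $k_L\le k_R$, we get in the same way $k_Rq^+(c_R,u^*)\le k_Lq^+(c_L,u^*)$. In both cases,
\begin{equation}\label{excl}
c_R<u^*<c_L\quad\Longrightarrow\quad\max(A(c_L),A(c_R))=A(u^*).
\end{equation}
Let $z\in[0,M]$, and let $Y$ be the left-hand side of \eqref{towtr}. There are three cases.
\begin{itemize}
\item If $z$ is not strictly between $c_L$ and $c_R$, then $Y=\pm(k_L-k_R)A(z)$.
\item If $c_L<z<c_R$, then $Y=2F-(k_L+k_R)A(z)$. As $A$ is bell-shaped, $A(z)\ge A(c_i)$ for some $i\in\{L,R\}$, that is, $F\le k_iA(z)$.
\item If $c_R<z<c_L$, then $Y=(k_L+k_R)A(z)-2F$. By \eqref{excl}, or by the monotonicity of $A$ on $[c_R,c_L]$, we have $A(z)\le A(c_i)$ for some $i$, that is, $F\ge k_iA(z)$.
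\end{itemize}
So \eqref{towtr}, and hence \eqref{tow}, holds for all $z\in[0,M]$. Adding \eqref{scl} to \eqref{tow} with $z=1$ gives $\partial_t(u-1)^++\partial_x(kq^+(u,1))\le0$. Therefore $u\le1$, and $u$ is the entropy solution. \qed
\medskip

{\bf Remark:} The failure in Proposition~\ref{prop:cex} cannot be removed by a better extension of $a$ outside $[0,1]$. Take in that proposition a function $a$ with a positive limit at $+\infty$, so that $\rho^\eps\le M$ by Theorem~\ref{th:bv}. Modify $a$ beyond $M$ so that $A\ge0$ on $[0,M']$ and $A(M')=0$ for some $M'>M$. This changes neither $f^\eps$ nor the entropy solution. After dividing $\xi$ and $u$ by $M'$, the hypotheses \eqref{hyp} hold, $0\le\rho^\eps\le1$, and the values of $a$ outside $[0,1]$ play no role. The approximation then converges strongly to a weak solution of \eqref{scl} which is not the entropy solution.

\end{document}
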